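\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\sset}[1]{\left\{#1\right\}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{Approximately coloring graphs without long induced paths:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
No polynomial-time algorithm is known for 3-coloring graphs with no induced $t$-vertex path when $t\ge 8$.
Chudnovsky, Schaudt, Spirkl, Stein and Zhong showed how to color such a graph, provided it is 3-colorable, with $\max\sset{5,2\ceil{\frac{t-1}{2}}-2}$ colors, and with $\max\sset{4,\ceil{\frac{t-1}{2}}+1}$ colors if it has no triangle.
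We give a short, self-contained proof of their theorem.
It also lowers the running time, for $n$ vertices and $m$ edges, from $O((3^{t-2}+t^2)m+n)$ to $O(2^{t/2}m+n)$.
\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph assigns to each vertex one of the colors $1,\dots,k$, with adjacent vertices receiving different colors.
Already for $k=3$, it is NP-complete to decide whether one exists.
Two common responses are to restrict the input and to allow extra colors, and this paper concerns a theorem that does both.

\paragraph{Coloring $H$-free graphs.}
A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to~$H$.
We are interested in the case $H=P_t$, the path on $t$ vertices; see~\cite{survey} for a survey.
For three colors, the best polynomial-time result we know of is the following.

\begin{theorem}[Bonomo \emph{et al.}~\cite{bonomo}]
One can decide in polynomial time whether a $P_7$-free graph is 3-colorable.
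\end{theorem}

For each fixed $t$ there is a quasi-polynomial algorithm, due to Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{ppr}.
An exact algorithm with running time $f(t)\cdot n^{O(1)}$, however, is unlikely to exist.

\begin{theorem}[Rz\k{a}\.zewski~\cite{rzazewski}]\label{thm:w1}
Deciding 3-colorability of $P_t$-free graphs is W[1]-hard with parameter~$t$.
\end{theorem}

\paragraph{Approximation.}
For general 3-colorable graphs, the known polynomial-time algorithms use a number of colors that grows as a power of $n$; a recent bound is $O(n^{0.1537})$~\cite{dkyy}.
In $P_t$-free graphs the dependence on $n$ disappears, by the path argument of Gy\'arf\'as.

\begin{theorem}[Gy\'arf\'as~\cite{gyarfas}]
Every $P_t$-free graph $G$ satisfies $\chi(G)\le (t-1)^{\omega(G)-1}$.
\end{theorem}

Oum~\cite{oum} has recently refined this argument.
Chudnovsky, Schaudt, Spirkl, Stein and Zhong~\cite{csssz} used it to color 3-colorable $P_t$-free graphs with about $t$ colors in time $O((3^{t-2}+t^2)m+n)$.

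\paragraph{Our contribution.}
We give a simpler proof of the main theorem of~\cite{csssz}, with the same numbers of colors and a smaller running time.

\begin{theorem}\label{thm:main}
Given $t\in\mathbb{N}$ and a 3-colorable $P_t$-free graph $G$ with $n$ vertices and $m$ edges, one can find in time $O(2^{t/2}m+n)$ either
\begin{enumerate}[(a)]
\item a triangle in $G$ together with a $\max\sset{5,2\ceil{\frac{t-1}{2}}-2}$-coloring of $G$, or
\item a $\max\sset{4,\ceil{\frac{t-1}{2}}+1}$-coloring of $G$.
\end{enumerate}
\end{theorem}

The overall plan is that of~\cite{csssz}.
One part of the graph is 3-colored by guessing the colors along a path and solving a \textsc{2Sat} instance.
The rest is colored by the Gy\'arf\'as argument, which needs only about $t/2$ steps there because two longer paths could be joined into a $P_t$.
Our Lemma~\ref{lem:branch}, including the saving of one color at depth two, is a version of their Lemma~7 (arXiv numbering), and the tree behind it is essentially the Gy\'arf\'as decomposition of~\cite{ops}.

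The simplification is in the central step, which chooses the next vertex of the path.
In~\cite[Lemma~10]{csssz} this takes two successive elimination loops, one over the components of a neighborhood and one over the vertices of the surviving component.
The loops use different path lengths and a closure operation, and they are then reorganized as ordered sweeps to obtain the running time~\cite[Lemma~11]{csssz}.
We replace all of this by one choice: \emph{root each remaining component at its first neighbor, and move to the last root of a deep component}.
A deep component missed by this vertex turns out to be just one level too deep, and its root has a forced color.
The rule can be implemented as stated, and the parity of $t$ plays no role.

Apart from standard graph search, the only result we use without proof is the linear-time algorithm for \textsc{2Sat}~\cite{apt}.

\section{Algorithm}

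Until the proof of Theorem~\ref{thm:main}, $G$ is a connected graph with $m\ge1$ edges and a fixed linear order on its vertices.
We write $N[X]$ for the set $X$ together with all neighbors of its vertices, and by the \emph{components of $X$} we mean the vertex sets of the components of $G[X]$.
A vertex is \emph{complete} to $X$ if it is adjacent to every vertex of $X$.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

A \emph{branch} is a pair $(w,C)$, where $C$ is a nonempty set of vertices, $w\notin C$, and $G[C\cup\sset{w}]$ is connected.
Its \emph{root} is $w$ and its \emph{top} is $A=N(w)\cap C$.
By connectivity, each component $K$ of $C\setminus A$ has a neighbor in $A$.
Let $w_K$ be such a neighbor, chosen not complete to $K$ if possible, with ties broken by the order.
The branches $(w_K,K)$ are the \emph{children} of $(w,C)$.
The \emph{depth} of a branch is $1$ if it has no children, and otherwise is one more than the largest depth of a child.

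Our first lemma says that deep branches contain long paths, while shallow ones are easy to color.

\begin{lemma}\label{lem:branch}
Let $(w,C)$ be a branch of depth $d$. Then
\begin{enumerate}[(a)]
\item\label{it:path} $G[C\cup\sset{w}]$ has an induced path on $d+1$ vertices that starts at $w$;
\item\label{it:stable} we can compute a triangle in $G$ or a $d$-coloring of $G[C]$; and
\item\label{it:bip} if $G$ is 3-colorable, we can compute a $\max\sset{2,2d-1}$-coloring of $G[C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. Let $A$ be the top of $(w,C)$.
The components of $C\setminus A$ are pairwise anticomplete, so they can share colors.

For~\eqref{it:path}, if $d=1$, take an edge from $w$ to $A$.
Otherwise take the path of a child $(w_K,K)$ of depth $d-1$ and put $w$ in front of it.
The result is induced, since $w$ has no neighbor in $K$.

For~\eqref{it:stable}, an edge in $A$ forms a triangle with $w$.
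If $A$ is stable and no child yields a triangle, use $d-1$ colors for the children and one more for $A$.

For~\eqref{it:bip}, recall that every neighborhood in a 3-colorable graph is bipartite.
So two colors suffice for $A$, which settles $d=1$.
If $d\ge3$, use $2d-3$ colors for the children and two more for $A$.

Let $d=2$. Then each $w_K$ is complete to $K$, so $K$ is bipartite.
Moreover, by the choice of $w_K$, every vertex of $A$ with a neighbor in $K$ is complete to $K$.
Split $C\setminus A$ into two stable sets $I$ and $J$, putting the one-vertex components into $I$.
It suffices to show that $G[A\cup J]$ is bipartite, for then we can compute a bipartition and give $I$ a third color.
Consider a 3-coloring of $G$ in which $w$ has color $3$, so that $A$ has colors $1$ and $2$.
Each $x\in J$ has a neighbor $y\in I$.
The neighbors of $x$ in $A$ are adjacent to both $x$ and $y$, so they all have the same color.
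Recolor $x$ with the other color in $\sset{1,2}$.
As $J$ is stable, this gives a 2-coloring of $G[A\cup J]$.
\end{proof}

\begin{lemma}\label{lem:rtbranch}
The children and the depth $d$ of a branch $(w,C)$, and the outputs of Lemma~\ref{lem:branch}, can be computed in time $O(d\,\|C\|)$, where $\|C\|=\sum_{u\in C}\deg(u)$.
\end{lemma}

\begin{proof}
Scanning the adjacency lists of the vertices of $C$ gives $A$ and the components $K$.
Scanning those of $K$ counts the neighbors in $K$ of each vertex that has any, and so gives $w_K$.
This, the search for an edge in $A$, and the bipartitions take time $O(\|C\|)$.
The recursive calls are on disjoint subsets of $C$ and have depth less than $d$.
\end{proof}

For a path $P$, let $T(P)$ consist of the vertices of $P$ and all vertices adjacent to both ends of some edge of $P$.
In a 3-coloring of $G$, the colors on $P$ determine the colors on $T(P)$.
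The next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
Let $r\ge3$ and let $G$ be $P_{2r+1}$-free.
We can compute an induced path $P$ on at most $r+1$ vertices and a family $\mathcal B$ of branches of depth at most $r-2$, such that the sets $C$ with $(w,C)\in\mathcal B$ are pairwise anticomplete and cover $V(G)\setminus N[T(P)]$.
\end{lemma}

\begin{proof}
We build $P$ and $\mathcal B$ in rounds.
Round $i$ begins with an induced path $v_1\dots v_i$ and a branch $(v_i,U_i)$ such that $U_i$ is anticomplete to $\sset{v_1,\dots,v_{i-1}}$.
Initially, $v_1$ is any vertex, $U_1=V(G)\setminus\sset{v_1}$, and $\mathcal B$ is empty.

Let $A=N(v_i)\cap U_i$.
For each component $K$ of $U_i\setminus A$, let $a_K$ be the \emph{first} vertex of $A$ with a neighbor in $K$.
Let $d_K$ be the depth of the branch $(a_K,K)$, and let $Q_K$ be its path on $d_K+1$ vertices from Lemma~\ref{lem:branch}\eqref{it:path}.
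Call $K$ \emph{deep} if $d_K\ge r-1$.

If no component is deep, add all the branches $(a_K,K)$ to $\mathcal B$, and stop with $P=v_1\dots v_i$.
Otherwise, choose a deep component $L$ with $a_L$ \emph{last} in the order.
Set $v_{i+1}=a_L$, and let $U_{i+1}$ be the union of the components in which $a_L$ has a neighbor.
Since $v_{i+1}\in A$ and $U_{i+1}\subseteq U_i\setminus A$, the conditions for round $i+1$ hold.
Also, $v_1\dots v_i$ followed by $Q_L$ is an induced path on at least $i+r$ vertices, so $i\le r$.
Hence the process stops by round $r+1$.

It remains to deal with the components left behind.

\begin{claim}
If $K$ is a deep component not contained in $U_{i+1}$, then $a_K$ is adjacent to $a_L$, and $d_K=r-1$.
\end{claim}

Indeed, $a_L$ has no neighbor in $K$, so $a_K\ne a_L$, and thus $a_K$ precedes $a_L$.
As $a_L$ is the first vertex of $A$ with a neighbor in $L$, the vertex $a_K$ has no neighbor in $L$.
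So the only possible edge between $Q_K$ and $Q_L$ is $a_Ka_L$.
Each of the two paths has at least $r$ vertices.
If $a_Ka_L$ were not an edge, joining them through $v_i$ would give an induced path on at least $2r+1$ vertices.
So $a_Ka_L$ is an edge, and $Q_K$ and $Q_L$ together form an induced path.
This path has at most $2r$ vertices, so $Q_K$ has exactly $r$.
This proves the claim.

\medskip

Now consider each component $K$ not contained in $U_{i+1}$.
If $K$ is not deep, add $(a_K,K)$ to $\mathcal B$.
If $K$ is deep, add the children of $(a_K,K)$ instead.
By the claim, they have depth at most $r-2$.
They cover $K\setminus N(a_K)$, and $a_K\in T(P)$ because $a_K$ is adjacent to both $v_i$ and $v_{i+1}$.
This ends round $i$.

Since $A\subseteq N(v_i)$, every vertex of $U_i$ that does not pass to the next round is covered by $\mathcal B$ or lies in $N[T(P)]$.
Finally, the sets added in round $i$ are anticomplete to each other and to $U_{i+1}$, which contains all sets added later.
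\end{proof}

\begin{lemma}\label{lem:rtmain}
The procedure of Lemma~\ref{lem:main} runs in time $O(r^2m)$.
\end{lemma}

\begin{proof}
Every branch has depth less than $2r$, by Lemma~\ref{lem:branch}\eqref{it:path}.
The components considered in one round are disjoint, so by Lemma~\ref{lem:rtbranch} the round takes time $O(rm)$.
There are at most $r+1$ rounds.
\end{proof}

The theorem follows by coloring $N[T(P)]$ and the branches with separate sets of colors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\max\sset{3,\ceil{\frac{t-1}{2}}}$.
Then $G$ is $P_{2r+1}$-free, and the bounds in (a) and (b) equal $\max\sset{5,2r-2}$ and $r+1$.
The first is at least the second, so we may treat the components of $G$ separately, and report (a) if any of them yields a triangle.
We may thus assume that $G$ is connected and has an edge.
Let $P$ and $\mathcal B$ be given by Lemma~\ref{lem:main}, and compute $T=T(P)$ in time $O(rm)$.

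We first 3-color $G[N[T]]$.
Try each of the at most $3\cdot2^r$ proper 3-colorings of $P$.
Give each vertex of $T\setminus V(P)$ the color missing from one edge of $P$ with which it forms a triangle.
Then give each vertex of $N[T]\setminus T$ the list of the two colors not used by one chosen neighbor in $T$.
Completing this to a proper coloring of $G[N[T]]$ from the lists is a \textsc{2Sat} instance of size $O(m)$, as in~\cite{edwards}: there is one variable per vertex, a unit clause for each vertex of $T$, and at most two clauses per edge.
It can be solved in linear time~\cite{apt}.
Some trial agrees on $P$ with a 3-coloring of $G$, and that trial succeeds.

We color the remaining vertices with new colors, by applying Lemma~\ref{lem:branch} to the branches in $\mathcal B$.
Their sets are pairwise anticomplete, so they can share these colors.
If part~\eqref{it:stable} of the lemma finds no triangle, we use $3+(r-2)=r+1$ colors in all.
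Otherwise we output a triangle and apply part~\eqref{it:bip}, using $3+\max\sset{2,2r-5}=\max\sset{5,2r-2}$ colors in all.

By Lemmas~\ref{lem:rtbranch} and~\ref{lem:rtmain}, the total running time over all components is $O((2^r+r^2)m+n)$.
Since $r\le t/2+3$, this is $O(2^{t/2}m+n)$.
\end{proof}

\section{Conclusion}

We have derived the theorem of~\cite{csssz} from one decomposition, Lemma~\ref{lem:main}, which holds whether or not the graph is 3-colorable.
The depth $r-2$ in that lemma cannot be lowered.
To see this, take the complete ternary tree of height $r-1$, which is $P_{2r}$-free.
For every path $P$, the subtree below some vertex at distance two from the root avoids $N[T(P)]=N[V(P)]$.
This subtree is connected and has height $r-3$.
It therefore lies in the set of a single branch, whose root is at distance at least $r-2$ from its leaves, and so that branch has depth at least $r-2$.

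By Theorem~\ref{thm:w1}, three colors cannot be achieved in time $f(t)\cdot n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
It would be interesting to know whether $o(t)$ colors can be achieved in such time.

\begin{thebibliography}{99}

\bibitem{apt}
B.~Aspvall, M.~F. Plass and R.~E. Tarjan.
A linear-time algorithm for testing the truth of certain quantified Boolean formulas.
\emph{Information Processing Letters} 8 (1979), 121--123.

\bibitem{bonomo}
F.~Bonomo, M.~Chudnovsky, P.~Maceli, O.~Schaudt, M.~Stein and M.~Zhong.
Three-coloring and list three-coloring of graphs without induced paths on seven vertices.
\emph{Combinatorica} 38 (2018), 779--801.

\bibitem{csssz}
M.~Chudnovsky, O.~Schaudt, S.~Spirkl, M.~Stein and M.~Zhong.
Approximately coloring graphs without long induced paths.
\emph{Algorithmica} 81 (2019), 3186--3199. arXiv:1606.02967.

\bibitem{dkyy}
K.~Deguchi, K.~Kawarabayashi, H.~Yoneda and M.~Yoneda.
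An $O(n^{0.1537})$-coloring algorithm for 3-colorable graphs.
arXiv:2610.35859, 2026.

\bibitem{edwards}
K.~Edwards.
The complexity of colouring problems on dense graphs.
\emph{Theoretical Computer Science} 43 (1986), 337--343.

\bibitem{survey}
P.~A. Golovach, M.~Johnson, D.~Paulusma and J.~Song.
A survey on the computational complexity of coloring graphs with forbidden subgraphs.
\emph{Journal of Graph Theory} 84 (2017), 331--363.

\bibitem{gyarfas}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastosowania Matematyki} 19 (1987), 413--441.

\bibitem{oum}
S.~Oum.
Coloring graphs with no long induced path.
arXiv:2609.08847, 2026.

\bibitem{ppr}
M.~Pilipczuk, M.~Pilipczuk and P.~Rz\k{a}\.zewski.
Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths.
In \emph{Symposium on Simplicity in Algorithms (SOSA)}, 2021. arXiv:2009.13494.

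\bibitem{ops}
M.~Pilipczuk, P.~Ossona de Mendez and S.~Siebertz.
Transducing paths in graph classes with unbounded shrubdepth.
arXiv:2203.16900, 2022.

\bibitem{rzazewski}
P.~Rz\k{a}\.zewski.
Parameterized complexity of $k$-Coloring in graphs with no long induced paths.
arXiv:2608.17835, 2026.

\end{thebibliography}

\end{document}
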